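# Scale separation on AdS₃×S³ with quantized charges in anomaly-free supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The AdS₃ × squashed S³ vacua of the Salam–Sezgin model become scale separated in a limit of a continuous parameter. We impose charge quantization on the supersymmetric vacua and extend them to U(1)$_R$ gauged supergravity with $n_T$ tensor multiplets, Yang–Mills fields, hypermultiplets and Green–Schwarz couplings. For $n_T\le1$ the hierarchy is bounded by the anomaly coefficients. For $n_T\ge2$ we construct infinite sequences of integer charges along which it diverges, while all radii grow in Planck units. An anomaly-free model with $n_T=9$ realizes such a sequence in closed form. We determine the complete Kaluza–Klein spectrum of all these vacua. The Green–Schwarz couplings enter it through one sextic polynomial, and finitely many OSp(2|2) multiplets stay light.

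## 1 Introduction

An AdS compactification is scale separated if its Kaluza–Klein masses are large compared with the inverse AdS radius. The separation is parametric if this ratio diverges along a sequence of vacua of one theory [2]. Recent three-dimensional examples include heterotic vacua [3] and orientifold vacua with extended supersymmetry [4].

Proust, Samtleben and Sezgin [1] found an example with four supercharges and no orientifolds. They computed the spectrum of the Salam–Sezgin model [5] on AdS₃ × squashed S³ and showed that the towers decouple as a real parameter tends to infinity. Two questions remain. The model is anomalous, and its anomaly-free extensions have extra matter and Green–Schwarz couplings that affect the spectrum. Moreover, the three-form flux is quantized, so the parameter cannot be chosen freely.

The supersymmetric background goes back to [6], and horizons of this type with general matter were studied in [7]. String charges in the gauged theory were discussed in [8, 9]. The closest spectrum computation with a Green–Schwarz term is [10], for $n_T=1$ on $M_4\times S^2$, where scale separation in four dimensions is also considered. The searches for anomaly-free models in [11–13] have $n_T=1$.

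We answer both questions for the supersymmetric vacua, at the two-derivative order used in [1]. Let $\gamma$ be the squashing parameter, so that the Kaluza–Klein gap is of order $\sqrt\gamma$ in AdS units. Let $Q$ be the string charge and $b$ the U(1)$_R$ anomaly vector. Our results are the following.

1. With $x=1-1/\gamma$, the vacuum is fixed by
$$Q\cdot Q-2x\,Q\cdot b+x^3(2-x)\,b\cdot b=0 .\tag{1.1}$$
2. For $n_T\le1$, integer charges bound $\gamma$. In particular, the limit taken in [1] is unavailable at fixed couplings.
3. For $n_T\ge2$, under a condition that keeps the gauge kinetic terms positive, there are integer charges for which $\gamma$ and all radii diverge. We give an explicit sequence in an anomaly-free SU(2)×U(1)$_R$ model.
4. For any $n_T$ and $b$, the complete spectrum is that of section 5.2. Along these sequences exactly $n_T+n_V+3$ propagating multiplets stay light, where $n_V$ is the number of vector multiplets.

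The spectrum is obtained by solving the six-dimensional spin-1 equations at all levels, after which supersymmetry fixes the remaining long multiplets. No consistent truncation is needed. For $b\cdot b=0$ this derives the mass formulas that [1] inferred from the lowest levels.

Section 2 presents the model and the vacuum, and section 3 treats charge quantization. Section 4 solves the fluctuation equations. Section 5 assembles the multiplets and establishes the gap. We conclude in section 6, and an appendix checks the result against a scalar potential.

## 2 The 6D model and the vacuum solution

We consider (1,0) supergravity [14] with gauge group $G'\times U(1)_R$, where $G'$ is semisimple. The hyperscalars parametrize $Sp(n_H,1)/(Sp(n_H)\times Sp(1))$, with $G'$ acting through $Sp(n_H)$ and $U(1)_R\subset Sp(1)$. The gravitino has unit charge.

String charges lie in a unimodular lattice $\Lambda$ of signature $(1,n_T)$, with metric $\Omega$. It contains the gravitational anomaly vector $a$, which is characteristic, the vectors $b_i$ of the simple factors, and $b$, which is half the usual abelian coefficient [11, 16]. Anomaly cancellation requires in particular
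$$\begin{gathered}n_H-n_V+29n_T=273,\qquad a\cdot a=9-n_T,\\ b\cdot b=\frac{n_T-n_V-5}{12},\qquad a\cdot b=-\frac{n_T-n_V+19}{12}.\end{gathered}\tag{2.1}$$
For $n_T=1$ these are the relations of [12]. Each further tensorino contributes like a gaugino of opposite chirality. We impose (2.1) only where stated.

The tensor scalars form a future-directed unit vector $J$, with $J\cdot b>0$ and $J\cdot b_i>0$. Define $G_{\alpha\beta}=2J_\alpha J_\beta-\Omega_{\alpha\beta}$. With the hyperscalars and $G'$ fields set to zero, the Einstein and scalar equations follow from
$$\mathcal L=R+\partial_MJ\cdot\partial^MJ-\tfrac1{12}G_{\alpha\beta}H^\alpha_{MNP}H^{\beta MNP}-(J\cdot b)F_{MN}F^{MN}-\frac{2}{J\cdot b},\tag{2.2}$$
and the forms obey
$$dH=-b\,F\wedge F,\qquad G_{\alpha\beta}{*H^\beta}=\Omega_{\alpha\beta}H^\beta,\qquad d\big((J\cdot b)\,{*F}\big)=(b\cdot H)\wedge F.\tag{2.3}$$
We use Planck units with $G_6=\pi^2$, in which the flux quantum is $4\pi^2$. The Salam–Sezgin model is the case $n_T=1$, $b\cdot b=0$.

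These are the covariant field equations [15]. Their Green–Schwarz anomaly consists of terms containing $F\wedge F\wedge F$, its partner $F\wedge F\wedge\delta_\epsilon A$, and higher powers of the fermions. Our background has $F\wedge F=0$, so the linearized equations are gauge invariant and supersymmetric.

For $\gamma>1$ put $\kappa=\gamma-1$, $x=\kappa/\gamma$ and $\ell=\gamma r$. The vacuum has constant $J$ and
$$\begin{gathered}ds^2=\ell^2ds^2_{AdS_3}+\frac{r^2}{4}\big[\gamma(\sigma_1^2+\sigma_2^2)+\sigma_3^2\big],\qquad A=\frac x2\,\sigma_3,\\ H=\frac2\ell\,J\,({\rm vol}_{S}-{\rm vol}_{AdS}),\qquad J\cdot b=\frac{\gamma r^2}{2x}.\end{gathered}\tag{2.4}$$
Here $\sigma_i$ are the left-invariant one-forms. We orient the sphere so that the unit Killing form $K=r\sigma_3/2$ obeys $dK=(2/\ell)\,{*K}$. Then $F={*K}/(J\cdot b)$, and (2.3) holds.

The last two terms of (2.2) are equal on (2.4). They therefore cancel in the scalar equation and in the pure trace part of the equation for $R_{MN}$. The three-form does not source the scalars, since $H\propto J$. The Ricci tensor of the sphere is $(2g+4\kappa\Pi)/\ell^2$, where $\Pi$ projects orthogonally to $K$. Its two terms are supplied by $H$ and $F$, respectively, and $H$ also supplies the AdS curvature.

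On this background the tensorino variations vanish, and the other fermion variations depend on $b$ only through $J\cdot b$. They reduce to those solved in [6], so four supercharges are preserved. In the notation of [1], $\gamma=\cosh^2\alpha=\cosh^2\beta$.

## 3 Quantized charges

### 3.1 The attractor equation

The quantized flux is the Page charge
$$Q=\frac1{4\pi^2}\oint_{S^3}(H+b\,A\wedge F)=r^2J+x^2b\ \in\Lambda ,\tag{3.1}$$
where we used ${\rm Vol}(S^3)=2\pi^2\gamma r^3$. With $h=Q-x^2b=r^2J$, the last relation in (2.4) becomes
$$h\cdot h=2x(1-x)\,h\cdot b,\tag{3.2}$$
which expands to (1.1). Conversely, every root $x\in(0,1)$ for which $h$ is future timelike and $h\cdot b_i>0$ gives a vacuum.

In terms of $q=Q-b$ and $\varepsilon=1/\gamma$, these equations read
$$q\cdot q+2\varepsilon\,q\cdot b+\varepsilon^3(2-\varepsilon)\,b\cdot b=0,\qquad h=q+\varepsilon(2-\varepsilon)\,b.\tag{3.3}$$

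### 3.2 At most one tensor multiplet

For $n_T=1$, let $e_1,e_2$ be the primitive future null vectors of $\Lambda$, and write $b^{(j)}=b\cdot e_j$, and likewise for $q$ and $h$. Then $q^{(j)}\in\mathbb Z$ and $h^{(j)}>0$, and (3.2) becomes
$$x(1-x)\left(\frac{b^{(1)}}{h^{(1)}}+\frac{b^{(2)}}{h^{(2)}}\right)=1 .$$
One of the two terms is at least $\frac12$. For that $j$ we have $b^{(j)}>0$ and $h^{(j)}\le2x(1-x)b^{(j)}$. Hence
$$q^{(j)}=h^{(j)}-(1-x^2)b^{(j)}\le-(1-x)^2b^{(j)}<0 .$$
Integrality gives $q^{(j)}\le-1$, and $h^{(j)}>0$ then requires $(1-x^2)b^{(j)}>1$. Since $1-x^2<2/\gamma$,
$$\boxed{\gamma<2\max\big(b\cdot e_1,\ b\cdot e_2\big)}\tag{3.4}$$
for every charge. The same argument covers $n_T=0$, with $e_1=e_2$ the generator of $\Lambda$.

This bound is severe in anomaly-free models with $n_T=1$ and $J\cdot a<0$. There (2.1) gives $b\cdot(a+b)=-2$ and $b^{(1)}b^{(2)}<0$. On the even lattice $a^{(j)}=(-2,-2)$, so $(b^{(1)}-1)(b^{(2)}-1)=0$. On the odd lattice $a^{(j)}=(-2,-4)$, so $(b^{(1)}-1)(b^{(2)}-2)=0$. In either case $\gamma<4$.

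For the Salam–Sezgin model, write $b=b_0e_1$ and $Q=N_1e_1+N_2e_2$ on the even lattice. Then (1.1) gives $x=N_1/b_0$. This extends to the non-supersymmetric family (1.1) of [1]. In the conventions of that paper,
$$\big(H-\tfrac12F\wedge A\big)\big|_{S^3}=\frac{\tanh^2\alpha}{8g^2}\,\sigma_1\wedge\sigma_2\wedge\sigma_3 ,$$
which is independent of $\beta$. Thus $\cosh^2\alpha=b_0/(b_0-N_1)\le b_0$ on the whole family. Its spin-2 mode of dimension $1+\sqrt{1+8\cosh^2\alpha}$ cannot be decoupled.

### 3.3 Two or more tensor multiplets

Let $n_T\ge2$, and suppose that $\Lambda$ contains a future null vector $k$ with $k\cdot b>0$ and all $k\cdot b_i>0$. Rational null rays are dense in the light cone, so it suffices that a real such vector exists.

Since $k^\perp$ has rank at least two, we can choose $t\in\Lambda$ with $t\cdot k=0$ and $t\cdot t=-2\tau$, where $\tau$ is a positive integer. The Eichler transvections
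$$E_m\,y=y+m(y\cdot k)\,t+\big[m^2\tau\,(y\cdot k)-m\,(y\cdot t)\big]k,\qquad m\in\mathbb Z,\tag{3.5}$$
are isometries of $\Lambda$, with $E_m^{-1}=E_{-m}$. Choose also $v\in\Lambda$ with $v\cdot k>0$ and $v\cdot v=-d<0$. We take
$$Q=b+N\,E_mv,\qquad N\to\infty,\qquad m^2/N\to\infty .\tag{3.6}$$

Then $q\cdot q=-N^2d$ does not depend on $m$, whereas $q\cdot b\simeq Nm^2\tau\,(v\cdot k)(k\cdot b)$. The left side of the first equation in (3.3) equals $-N^2d$ at $\varepsilon=0$. It equals $N^2d+o(1)$ at $\varepsilon=N^2d/(q\cdot b)$. It therefore has a root in between, for which
$$\gamma\simeq\frac{2m^2\tau\,(v\cdot k)(k\cdot b)}{Nd}\ \longrightarrow\ \infty .\tag{3.7}$$
Using $E_{-m}b\simeq m^2\tau(k\cdot b)\,k$, the second equation in (3.3) gives
$$\frac1NE_{-m}h\ \longrightarrow\ v+\frac{d}{v\cdot k}\,k\equiv\sqrt d\,J_\infty .\tag{3.8}$$
The vector $J_\infty$ has unit norm, and $J_\infty\cdot k>0$. Thus $h$ is future timelike and $r^2\simeq N\sqrt d$ diverges. Also $J\cdot b_i\simeq m^2\tau(k\cdot b_i)(J_\infty\cdot k)>0$. The charges (3.6) therefore give vacua in which $\gamma$ and every radius tend to infinity.

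The tension of a BPS string of charge $y$ is proportional to $J\cdot y$. Equation (3.8) says that $J$ converges up to lattice isometries, so these tensions do not degenerate as they would if $J$ simply approached a rational null ray. Any rational timelike direction $j$ occurs as $J_\infty$, by taking $v=(j\cdot k)j-(j\cdot j)k$. The walls $J\cdot y=0$ with $y\cdot y$ above a fixed bound are locally finite, and $J_\infty$ can be chosen off them. All the corresponding $|J\cdot y|$ then stay bounded below.

### 3.4 An anomaly-free model

Take $n_T=9$ and gauge group SU(2)×U(1)$_R$, with four doublet and eight singlet hypermultiplets. Then $n_V=4$ and $n_H=16$, which satisfies the first condition in (2.1). The other conditions in (2.1), with the standard SU(2) conditions [12] for its anomaly vector $b'$, are
$$a\cdot a=b\cdot b=a\cdot b'=0,\qquad a\cdot b=b\cdot b'=b'\cdot b'=-2 .$$
They are solved in the unimodular lattice with metric ${\rm diag}(+,-,\dots,-)$ by
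$$\begin{aligned}-a&=(3;1,1,1,1,1,1,1,1,1),\\ b&=(1;1,0,0,0,0,0,0,0,0),\\ -b'&=(2;0,1,1,1,1,1,1,0,0).\end{aligned}\tag{3.9}$$
All entries of $a$ are odd, so $a$ is characteristic. The model thus meets the local anomaly conditions and the lattice conditions used in [11, 12].

We apply (3.6) with $k=-a$ and
$$t=(0;0,0,0,0,0,0,0,1,-1),\qquad v=(0;0,1,0,0,0,0,0,-1,-1).$$
These obey $t\cdot t=-2$, $v\cdot v=-3$ and $v\cdot k=v\cdot b'=1$. The products $v\cdot b$, $v\cdot t$, $t\cdot k$, $t\cdot b$ and $t\cdot b'$ vanish. Since $b$ is null, (3.3) is linear, and for $4m^2>3N$ we obtain exactly
$$\boxed{Q=b+N(v+mt+m^2k),\qquad\gamma=\frac{4m^2}{3N},\qquad r^4=3N^2x .}\tag{3.10}$$
Here $k\cdot b'=0$, so positivity must be checked separately:
$$r^2J\cdot b'=N-2(1-x^2),\qquad r^2J\cdot a=-N-2(1-x^2).\tag{3.11}$$
The SU(2) kinetic term is positive for $N\ge2$. Both $J\cdot b'$ and $-J\cdot a$ tend to $1/\sqrt3$ as $N\to\infty$.

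## 4 Kaluza–Klein spectrum

We now set $\ell=1$, so that $J\cdot b=1/(2\kappa)$ and $F=2\kappa\,{*K}$. Decompose
$$b=(J\cdot b)(J+\eta\,e),\qquad\nu\equiv\frac{b\cdot b}{(J\cdot b)^2}=1-\eta^2\le1,\tag{4.1}$$
where $e\cdot e=-1$ and $e\cdot J=0$. The masses will depend only on $\gamma$ and $\nu$.

### 4.1 Harmonics

We label modes by their SU(2) spin $n/2$ and their U(1) charge $u\equiv n$ mod 2. For some towers $n$ differs by two from the level used in [1]. Scalar harmonics have $|u|\le n$ and obey
$$-\nabla^2\phi=(\Gamma^2-1)\phi,\qquad K\cdot\nabla\phi=ip\,\phi,$$
$$\Gamma^2\equiv\Gamma_n^2=1+\gamma n(n+2)+\gamma\kappa u^2,\qquad p=\gamma u .\tag{4.2}$$
We abbreviate $\Gamma_\pm=\Gamma_{n\pm2}$, at the same $u$.

Let $C={*d}$ be the curl and put $\Phi=\phi K$. From $\nabla_XK=K\times X$ one finds
$$C\Phi=2\Phi+d\phi\times K,\qquad\big[(C-1)^2-\Gamma^2\big]\Phi=ip\,d\phi .\tag{4.3}$$
Thus $\Phi$ is a sum of eigenforms of $C$ with eigenvalues $0$ and $\lambda_\pm=1\pm\Gamma$.

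Define $\langle f(C)\rangle$ by $K\cdot f(C)\Phi=\langle f(C)\rangle\,\phi$. By (4.3), the first moments are $\langle1\rangle=1$, $\langle C\rangle=2$ and $\langle C^2\rangle=3+\Gamma^2-p^2$. They determine
$$\Big\langle\frac1{z-C}\Big\rangle=\frac{z^2-p^2}{z\,[(z-1)^2-\Gamma^2]} .\tag{4.4}$$
The residues are the squared norms of the components of $\Phi$. They show that $\lambda_+$ occurs for $|u|\le n$ and $\lambda_-$ for $|u|\le n-2$.

Counting frame components leaves only one further family of co-closed one-forms. It has $|u|=n+2$, is orthogonal to $K$, and has eigenvalue $\lambda=|p|$. This is the known curl spectrum of the Berger sphere [17].

### 4.2 Spin-2

Transverse traceless metric modes have the masses of the scalar Laplacian, whatever the matter content [18]. Both helicities therefore have $\Delta=1+\Gamma$, for $n\ge1$.

### 4.3 Spin-1

Let $V$ be a one-form on AdS₃ with $dV=\mu\,{*V}$ and $\mu\neq0$. It has $\Delta=1+|\mu|$ and helicity ${\rm sign}\,\mu$. Gauge transformations remove $\nabla_{(\mu}V_{\nu)}$ from the metric and ${*V}$ from the two-forms. What remains is
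$$\delta g_{\mu m}=V_\mu w_m,\qquad\delta A=\tfrac12\phi\,V,\qquad\delta B=V\wedge c,\qquad c=c_0J+c_1e+c_\perp ,$$
where $w$ and $c$ are one-forms on the sphere, and $\delta H=d\,\delta B-2b\,\delta A\wedge F$. In the frame $dy^m+Vw^m$, the field strengths change by
$$\begin{aligned}\delta H&=\mu\,{*V}\wedge c-V\wedge*\big[Cc+(J+\eta e)\Phi+2Jw\big],\\ \delta F&=\tfrac12\mu\phi\,{*V}-V\wedge\big(\tfrac12d\phi+2\kappa\,K\times w\big).\end{aligned}$$

The six-dimensional Hodge star exchanges ${*V}\wedge c$ and $V\wedge{*c}$. The duality condition therefore gives
$$(\mu+C)c_0=-\Phi-2w,\qquad(\mu-C)c_1=\eta\Phi,\qquad(\mu-C)c_\perp=0 .\tag{4.5}$$

The external Einstein equation requires $\nabla\cdot w=0$. In the same frame, the mixed one is
$$\tfrac12(C^2-\mu^2)w-(2+4\kappa\Pi)w=2\mu c_0-d\phi\times K-4\kappa\Pi w .$$
The first term on the right comes from $H$ and the others from $F$. The projectors cancel, leaving
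$$(\mu^2-C^2+4)w+4\mu c_0=2(C-2)\Phi .\tag{4.6}$$

Finally, using $\nabla\cdot(K\times w)=K\cdot(2-C)w$, the Maxwell equation is
$$\big[(\mu+1)^2-\Gamma^2\big]\phi+4\kappa\,K\cdot\big[(2-C)w+\mu(c_0-\eta c_1)\big]=0 .\tag{4.7}$$

Eliminating $c_0$ between (4.5) and (4.6) gives a factorized equation,
$$(\mu+C-2)\big[(\mu-C)(\mu+C+2)\,w-2C\Phi\big]=0 .\tag{4.8}$$

**Modes with $\phi=0$.** For each curl eigenvalue $\lambda\neq0$ there are three possibilities.

- $\mu=2-\lambda$. Then $c_0=-w$, and (4.7) holds identically. This gives one mode.
- $\mu=\lambda$. There are $n_T+1$ amplitudes, from $w$, $c_1$ and $c_\perp$. Equation (4.7) imposes $K\cdot[(1-\lambda)w-\eta\lambda c_1]=0$. This leaves $n_T$ modes, or $n_T+1$ if $|u|=n+2$.
- $\mu=-2-\lambda$. Then $c_0=w$, and (4.7) requires $K\cdot w=0$. This gives one mode, only for $|u|=n+2$.

**Modes with $\phi\ne0$.** Up to modes of the first kind,
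$$w=\frac{2C}{(\mu-C)(\mu+C+2)}\Phi,\qquad c_0=-\frac{\mu-C+2}{(\mu-C)(\mu+C+2)}\Phi,\qquad c_1=\frac{\eta}{\mu-C}\Phi .$$
Equation (4.7) becomes $\mathcal G(\mu)\equiv(\mu+1)^2-\Gamma^2+4\kappa\langle S\rangle=0$, where
$$S=2+\Big(\frac{1-\mu}{1+\mu}-\eta^2\Big)\frac{\mu}{\mu-C}-\frac{2(\mu+2)^2}{(\mu+1)(\mu+C+2)} .\tag{4.9}$$
Put $y=\mu+1$, $Z=y^2-\Gamma^2$ and $D_\pm=(y\pm2)^2-\Gamma^2$. Then (4.4) gives
$$D_+D_-\langle S\rangle=2Z\,(Z+2-2y^2+2p^2)+\nu\big[(y-1)^2-p^2\big]D_+ .$$
We also have $\Gamma_\pm^2=\Gamma^2+4\gamma\pm4\gamma(n+1)$ and $\gamma^2(n+1)^2=\gamma(\Gamma^2+\kappa)-\kappa p^2$. It follows that $\mathcal G=P/(D_+D_-)$, with
$$\boxed{P(y)=(y^2-\Gamma_-^2)(y^2-\Gamma^2)(y^2-\Gamma_+^2)+4\kappa\nu\big[(y-1)^2-p^2\big]\big[(y+2)^2-\Gamma^2\big].}\tag{4.10}$$
At $\nu=0$ the roots are those found in [1].

For $|u|\le n-2$, all six roots are modes. When $|u|=n-2$ we have $\Gamma_-=1+|p|$, so $\mu=|p|$ is a root for every $\nu$.

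For $|u|=n$ we have $\Gamma=1+|p|$ and $\Gamma_-^2=(\Gamma-2)^2$. Two factors of $P$ cancel against $D_+D_-$. The modes are then $\mu=|p|$ and the three roots of
$$P_3(y)=(y+\Gamma)(y^2-\Gamma_+^2)+4\kappa\nu\,(y+\Gamma+2).\tag{4.11}$$

All roots are real. For the cubic this follows from $P_3(-\Gamma-2)=16\kappa>0$ and $P_3(1)<0$. For $|u|\le n-2$, the function $\mathcal G/\mu$ grows like $\mu$ and has simple poles at $\lambda_\pm$, at $-2-\lambda_\pm$ and at $0$. Since $|\lambda_\pm|>2$, (4.9) shows that the first four residues are negative. The last is
$$\mathcal G(0)=-\frac{(\Gamma_+^2-1)(\Gamma_-^2-1)}{\Gamma^2-9}+\frac{4\kappa\nu p^2}{\Gamma^2-1}.$$
It is negative because $(\Gamma_+^2-1)(\Gamma_-^2-1)\ge8\kappa p^2$, except at $(n,u)=(2,0)$, where it vanishes and $\mu=0$ is a root. Each interval cut out by the poles therefore contains a real root, and this accounts for all of them.

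The $G'$ gauge fields do not mix with these modes. Their kinetic term and their coupling to $H$ are both proportional to $J\cdot b_i$, so they obey $(\mu+1)^2=\Gamma^2$.

### 4.4 Hyperscalars

Near the origin, the hyperscalars are $2n_H$ complex fields $\varphi$ of unit charge. In our normalization their kinetic term is $-4|D\varphi|^2$. The potential [14, 19] is $2(J\cdot b)^{-1}(1-|\varphi|^2)^{-2}$, up to quartic terms, which gives a squared mass $2\kappa$.

Since $A=\kappa K$, we have $-D^2=\Gamma^2-1-2\kappa p+\kappa^2$ on the sphere. Hence
$$\Delta=1+\sqrt{\gamma(n+1)^2+\gamma\kappa(u-1)^2},\qquad|u|\le n .\tag{4.12}$$
As a check on the mass term, the mode $u=-n$ has $\Delta=2+|p-\kappa|$ for every $n$, as required for the scalar in a short multiplet with a fermionic primary.

## 5 Spectrum and multiplet structure

### 5.1 OSp(2|2) supermultiplets

Write $(s|\Delta)$ for a state of helicity $s$. We recall the two types of multiplet from [1].

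- A long multiplet ${\rm L}(s|\Delta)$ contains $(s|\Delta)$, two states $(s-\frac12|\Delta+\frac12)$, and $(s-1|\Delta+1)$.
- A short multiplet ${\rm S}(s)$ with a neutral bosonic primary contains $(s|s+|p|)$ and one fermion.

Outside the hypermultiplets, the bosons are neutral under U(1)$_R$, while the fermions and supercharges have charge $\pm1$. A long multiplet with a fermionic primary would contain a boson of charge $\pm2$, so none occurs. Every long multiplet thus has $s\in\{2,1,0,-1\}$ and contains exactly one vector. Section 4.3 therefore determines all of them.

Short multiplets can appear or disappear only in pairs that join into a long one. We count such a pair as long. The remaining short multiplets do not change under continuous variation of $\gamma$ and $\nu$. They can be read off at $\gamma\to1$, where the spectrum is that of ungauged supergravity on AdS₃×S³ [20]. Its decomposition under OSp(2|2) is given in section 6.2 of [1], and each extra tensor or vector multiplet adds a copy of the corresponding tower.

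### 5.2 The full spectrum

The protected multiplets, all with $u\neq0$, are as follows.

| Multiplet | $\lvert u\rvert$ | Copies |
|---|---|---|
| S(2) | $n$ | 1 |
| S(−1) | $n+2$ | 1 |
| S(1) | $n-2$ | 1 |
| S(1) | $n$ | $n_V$ |
| S(1) | $n+2$ | $n_T+1$ |
| S(0) | $n$ | $n_T+1$ ($n_T$ if $n=1$) |
| S(0) | $n+2$ | $n_V$ ($n_V-1$ if $n=0$) |
| S(0) | $n+4$ | 1 |

The vectors in this table are precisely the modes $\mu=|p|$ and $\mu=2-|p|$ of section 4.3. That these persist for every $\nu$ is a check on (4.10).

The spin-2 states combine with the modes $\mu=2-\lambda_\pm$. They form ${\rm L}(-1|\Gamma)$ for $|u|\le n$, $n\ge1$, and ${\rm L}(2|1+\Gamma)$ for $|u|\le n-2$.

Every other vector mode gives
$${\rm L}(1|1+\mu)\ \ \text{if }\mu>0,\qquad{\rm L}(0|-\mu)\ \ \text{if }\mu<0,\tag{5.1}$$
with the following values of $\mu$.

| $\mu$ | Range | Copies |
|---|---|---|
| $1+\Gamma$ | $\lvert u\rvert\le n$ | $n_T$ |
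| $1-\Gamma$ | $\lvert u\rvert\le n-2$ | $n_T$ |
| $-1-\Gamma$ | $\lvert u\rvert\le n$ | $\dim G'$ |
| $-1+\Gamma$ | $\lvert u\rvert\le n-2$ | $\dim G'$ |
| six roots of $P(\mu+1)$ | $\lvert u\rvert\le n-4$ | 1 |
| five roots of $P(\mu+1)/(\mu-\lvert p\rvert)$ | $\lvert u\rvert=n-2$ | 1 |
| three roots of $P_3(\mu+1)$ | $\lvert u\rvert=n$ | 1 |
| $-2-\lvert p\rvert$ | $\lvert u\rvert=n+2$ | 1 |

The hypermultiplets add the scalars (4.12) and their fermionic partners, whose dimensions differ by $\frac12$. Together with the non-propagating supergravity and gauge multiplets, this is the whole spectrum.

The scalar in (5.1) has $m^2=\mu(\mu+2)$. Reality of the roots therefore confirms the Breitenlohner–Freedman bound.

### 5.3 Limits and scale separation

The short multiplets have $\Delta\ge\gamma-1$, and the hyperscalars have $\Delta\ge1+\sqrt\gamma$. For $n\ge1$ we have $\Gamma^2\ge1+3\gamma$. It remains to bound the roots uniformly in $n$ and $u$.

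We assume $|\nu|\le\frac12$. This holds eventually on every sequence of section 3, because (2.4) gives $|\nu|\le4|b\cdot b|/(\gamma r^2)^2$.

First let $n\ge3$ and $|u|\le n-2$, and suppose $y^2\le\Gamma_-^2/2$. The first term of $P$ has modulus at least $\Gamma_-^2\Gamma^2\Gamma_+^2/8$. For the second term we use
$$\kappa\,|(y-1)^2-p^2|\le\tfrac32\gamma\,\Gamma_-^2,\qquad|(y+2)^2-\Gamma^2|\le\Gamma^2,\qquad35\gamma\le\Gamma_+^2 .$$
Its modulus is thus at most $\frac3{35}\Gamma_-^2\Gamma^2\Gamma_+^2$, which is smaller. Every root therefore has $y^2>\Gamma_-^2/2>3\gamma/2$.

Next let $|u|=n\ge1$, and suppose $|y|\le\Gamma/2$. The first term of $P_3$ has modulus at least $6\gamma\Gamma$, and the second at most $5\gamma\Gamma$. Every root therefore has $|y|>\Gamma/2>\gamma/2$.

Two cases remain, and we take $\gamma\to\infty$ in each.

- For $(n,u)=(0,0)$, the cubic has two roots with $y^2\simeq(8-4\nu)\gamma$. The third obeys $2(y+1)=\nu(y+3)$.
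- For $(n,u)=(2,0)$, the quintic $P/(y-1)$ has four roots with $y^2\simeq8\gamma$ and $y^2\simeq(24-4\nu)\gamma$. The fifth obeys $6(y+1)=\nu(y-1)$.

The light spectrum as $\gamma\to\infty$ is therefore
$$\boxed{n_T\times{\rm L}(1|3)\ \oplus\ \dim G'\times{\rm L}(0|2)\ \oplus\ {\rm L}\Big(0\,\Big|\,\frac{4(1-\nu)}{2-\nu}\Big)\ \oplus\ 3\times{\rm L}\Big(0\,\Big|\,\frac{12}{6-\nu}\Big).}\tag{5.2}$$
Every other propagating state has a dimension that grows at least as $\sqrt\gamma$.

The integer dimensions noticed in [1] are thus a property of $\nu=0$. They are recovered asymptotically along (3.6), where $\nu\to0$. In the model (3.9), $\nu$ vanishes identically, and the light fields form nine copies of ${\rm L}(1|3)$ and seven of ${\rm L}(0|2)$.

## 6 Conclusions

Charge quantization bounds the scale separation of these vacua for $n_T\le1$. For $n_T\ge2$ the charge lattice has infinitely many isometries, and they generate sequences with a divergent gap. Equations (3.9), (3.10) and (5.2) give such a sequence in one fixed anomaly-free theory, with four supercharges and integer fluxes.

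These statements hold in two-derivative supergravity. We have not computed corrections, but power counting suggests that they are small for (3.10):

- The curvature is of order $1/(\gamma r^2)$, while the curvature-squared coupling $J\cdot a$ stays finite by (3.11).
- The Lorentz Chern–Simons term shifts $Q$ by a bounded multiple of $a$. This changes $q\cdot q=-3N^2$ only at order $N$.
- A Casimir energy of order $r^{-6}$ is small compared with $\ell^{-2}$ if $\gamma\ll N$.

All three conditions are met, for example, by $N=j^4$ and $m=j^3$ with $j\to\infty$. The first is the reason for choosing $n_T=9$. For $n_T\le8$ the vector $a$ is timelike, so $|J\cdot a|/(\gamma r^2)$ is bounded below.

No string embedding of the model is known to us. The U(1)$_R$ coupling tends to zero along the sequence, so weak gravity arguments such as [21] may constrain an ultraviolet completion. We have also not determined the spectrum of the extra matter on the non-supersymmetric branch of [1].

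## A The 3D scalar potential

The scalar masses in section 5 were inferred from supersymmetry. Here we check them directly for $n=u=0$, $n_T=1$ and arbitrary $\nu$.

Rescale the base and fibre radii by $e^{\rho_2}$ and $e^{\rho_3}$, and rescale $A$ by $1+\xi$. Replace $J$ by $J_\theta=J\cosh\theta+e\sinh\theta$. At fixed $Q$, the flux in units of $r^2$ is $\hat h=J-\kappa(\xi+\frac12\xi^2)(J+\eta e)$.

With $f=\cosh\theta-\eta\sinh\theta$, reduction to the three-dimensional Einstein frame gives the potential
$$\begin{aligned}U=e^{-4\rho_2-2\rho_3}\Big[&-8\gamma e^{-2\rho_2}+2e^{2\rho_3-4\rho_2}+4e^{-4\rho_2-2\rho_3}\big(2(J_\theta\cdot\hat h)^2-\hat h\cdot\hat h\big)\\&+4\kappa\big(f(1+\xi)^2e^{-4\rho_2}+f^{-1}\big)\Big].\end{aligned}$$
The kinetic form at the vacuum is $6\,d\rho_2^2+4\,d\rho_2d\rho_3+2\,d\rho_3^2+d\theta^2+\kappa\,d\xi^2$. The origin is stationary, with $U=-2$. In the basis $(\rho_2,\rho_3,\theta,\xi)$, the quadratic part of $U$ has matrix
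$$4\begin{pmatrix}12+4\kappa&4&2\kappa\eta&0\\4&4&0&2\kappa\\2\kappa\eta&0&2+\kappa\eta^2&\kappa\eta\\0&2\kappa&\kappa\eta&\kappa^2(1+\eta^2)\end{pmatrix}.$$

Relative to the kinetic form, $(\eta,\eta,-2,0)$ is an eigenvector with $m^2=8$. This is the scalar of ${\rm L}(1|3)$. The four squared masses have sum $24+16\kappa-8\kappa\nu$ and product $-1024\,\kappa\nu(\gamma-\kappa\nu)$.

Section 5 predicts the values $8$ and $\mu(\mu+2)$, where $\mu$ runs over the roots of
$$P_3=\mu^3+4\mu^2+(4-8\gamma+4\kappa\nu)\mu-16(\gamma-\kappa\nu).$$
These have the same sum and the same product.
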